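\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathsf{1}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Counting Hamiltonian graphs with prescribed edge counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exponential growth rate of the number of labelled Hamiltonian graphs with $n$ vertices and $m$ edges, when $m/n$ tends to any constant $\alpha>1$. This number equals the number of all graphs with the same parameters times $\exp\{n\phi(\alpha)+o(n)\}$, where $\phi$ is explicit in terms of the unique solution of two equations. The rate changes form at $\alpha=5/4$. Up to this density a Hamiltonian graph has on average subexponentially many Hamilton cycles, and beyond it exponentially many. The same argument counts graphs with a perfect matching, and gives the exponential rate of the probability that $G(n,c/n)$ has either property, for every $c>0$. The lower bound comes from a multitype random graph, calibrated so that the constraint and the edge count are almost typical. The upper bound comes from a maximum principle for leaf removal.
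\end{abstract}

\section{Introduction}

The enumeration of Hamiltonian graphs is an old question, listed among the unsolved problems in the book of Harary and Palmer~\cite{HP}. When edges are plentiful, random graph theory provides the asymptotic answer. After work of P\'osa and Korshunov, Koml\'os and Szemer\'edi~\cite{KoSz} found the limiting proportion of Hamiltonian graphs among those with $n$ vertices and $m=\frac n2(\log n+\log\log n+O(1))$ edges. In that range the only obstruction that matters is a vertex of degree less than two. Erd\H{o}s and R\'enyi~\cite{ER} had proved the corresponding result for perfect matchings.

When $m$ is proportional to $n$, all these properties are exponentially rare. The count is known for connected graphs~\cite{BCM,PW} and for $2$-connected graphs~\cite{KSW}. For Hamiltonian graphs there are two natural upper bounds: one can count pairs formed by a graph and a Hamilton cycle, or count graphs of minimum degree two. Lower bounds come from classes in which almost every graph is Hamiltonian, such as regular graphs~\cite{RW}, or graphs of minimum degree three with $m\geq 2.66n$~\cite{AF}. For perfect matchings the analogous class is that of graphs of minimum degree two~\cite{FP}. These bounds leave a factor $e^{\Theta(n)}$ undetermined. The large deviation principle of Bordenave and Caputo~\cite{BC} relates such questions to variational problems over laws of infinite trees, but does not evaluate them. To our knowledge, the rate was accessible only at low density, where a planted cycle or matching is essentially unique (see Remark~\ref{rem:threshold}).

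In this paper we close the exponential gap at every density, for Hamilton cycles and for perfect matchings.

We follow the scheme used by Andreis and Veshaj~\cite{AV} for connected multitype graphs, which builds on Coja-Oghlan, Moore and Sanwalani~\cite{CMS}. One solves a small nonlinear system in order to tune a random graph in which the constraint and the number of edges are both typical. One then reaches the exact number of edges by a monotonicity inequality. In those works the tuned object is the giant component of a larger graph. Here the role of the giant is played by the core left by the leaf removal of Karp and Sipser~\cite{KaSi}, and the rest of the graph is a subcritical structure of forced and forbidden edges. Since a Hamilton cycle can be completed from $o(n)$ disjoint paths at a cost $e^{o(n)}$, we never have to prove that the core is Hamiltonian.

Several other ingredients are borrowed. Leaf removal with degree two, and the description of its state by a few counts, appear in~\cite{AFP,Fr}. The three-valued labels and the functional $\Phi$ below are standard in the cavity method~\cite{ZM,Ri}, and our count of labelled structures is in the spirit of~\cite{BC}. The main new step is the upper bound. A first moment computation over labellings is not sharp, and we replace it by a min--max function that dominates the leaf removal recursion.

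\subsection{Hamiltonian graphs with linear excess}

We begin with the case of main interest. Let $H(n,m)$ be the number of Hamiltonian graphs on $[n]$ with $m$ edges, and write $N=\binom n2$ throughout.

\begin{corollary}\label{cor:ham}
Let $m/n\to\alpha\in(1,\infty)$. Then
\[
H(n,m)=\binom Nm e^{n[\phi(\alpha)+o(1)]}.
\]
If $\alpha\le 5/4$, then
\begin{equation}\label{eq:phi1}
\phi(\alpha)=\log 2-2+\alpha\log\alpha-(\alpha-1)\log(\alpha-1).
\end{equation}
If $\alpha>5/4$, then
\[
\phi(\alpha)=c-s+\log\frac{c(a+s)}{a}-2\alpha+\alpha\log\frac{2\alpha}{c},
\qquad\text{where}\quad c=s+\frac{a^3e^s}{2(a+s)}
\]
and $(a,s)$ is the unique pair of positive numbers such that
\[
e^s=\frac{(a+s)^2+a}{a^2+a},\qquad 2\alpha=c+\frac{a(a+2s)}{c}.
\]
\end{corollary}

For example, $\alpha=2$ gives $s\approx2.865$, $a\approx0.450$ and $\phi(2)\approx-0.122$. At this density the minimum degree bound gives $\phi(2)\le-0.112$, and the count of pairs gives nothing.

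\begin{remark}[The density $5/4$]\label{rem:threshold}
For every $\alpha>1$, the right-hand side of~\eqref{eq:phi1} is the exponential rate of the expected number of Hamilton cycles in a uniform graph with $m$ edges. We show that this first moment bound is sharp exactly when $\alpha\le5/4$. The same threshold governs the recovery of a $2$-factor planted in a sparse random graph~\cite{SZ,GSXY}, and~\eqref{eq:phi1} is a counting counterpart of those results. The substance of Corollary~\ref{cor:ham} is the range $\alpha>5/4$.
\end{remark}

\subsection{Spanning cycles and matchings with prescribed edge counts}

To treat the two properties together, fix $b\in\{1,2\}$. Let $\mathcal C_b(n)$ be the set of graphs on $[n]$ that contain a perfect matching if $b=1$, or a Hamilton cycle if $b=2$. When $b=1$ we always take $n$ even. Let $C_b(n,m)$ be the number of graphs in $\mathcal C_b(n)$ with $m$ edges.

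\begin{definition}[Calibration curve]\label{def:curve}
Write $u=a+s$. The curve $\Gamma_b$ consists of the pairs $(a,s)$ with $s=0$ and $0<a\le1$, together with the pairs $a,s>0$ such that
\begin{equation}\label{eq:curve}
e^s=\frac ua\quad(b=1),\qquad\qquad e^s=\frac{u^2+a}{a^2+a}\quad(b=2).
\end{equation}
To each point of $\Gamma_b$ we attach the numbers
\begin{equation}\label{eq:param}
\beta=\frac{a^{b+1}e^s}{b\,u^{b-1}},\qquad c=\beta+s,\qquad
\alpha=\frac c2+\frac{a(a+2s)}{2c},\qquad
f=\beta+\log\frac{c\,u^{b-1}}{a}-\alpha .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $b\in\{1,2\}$. Every value $c>0$, and every value $\alpha>b/2$, is taken at exactly one point of $\Gamma_b$. With the parameters~\eqref{eq:param} evaluated at that point, the following hold.
\begin{enumerate}
\item[(i)] If $m/n\to\alpha$, then
\[
C_b(n,m)=\binom Nm e^{n[\varphi_b(\alpha)+o(1)]},\qquad \varphi_b(\alpha)=f-\alpha+\alpha\log\frac{2\alpha}{c}.
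\]
\item[(ii)] $\displaystyle\lim_{n\to\infty}\frac1n\log\Prob\big(G(n,c/n)\in\mathcal C_b(n)\big)=f-\frac c2$.
\item[(iii)] Let $m/n\to\alpha$, and choose uniformly a graph of $\mathcal C_b(n)$ with $m$ edges. Its mean number of perfect matchings ($b=1$) or Hamilton cycles ($b=2$) is $e^{o(n)}$ if $\alpha\le\frac12(b+\frac1b)$, and $e^{\Theta(n)}$ otherwise.
\end{enumerate}
\end{theorem}

Corollary~\ref{cor:ham} is part (i) with $b=2$; on the branch $s=0$ one has $c=a^2/2=2\alpha-2$. Our upper bound applies to all graphs with a $2$-factor, so these have the same rate as Hamiltonian graphs. We do not determine the subexponential factor.

\begin{remark}[On the larger random graph]
This remark explains the link with~\cite{AV,CMS} and is not used in the proofs. For $b=1$ and $s>0$, put $\lambda=ae^u$. Then~\eqref{eq:curve} reads $a=\lambda e^{-u}$, $u=\lambda e^{-a}$. These are the Karp--Sipser equations for a random graph of mean degree $\lambda$. The graph built in Section~\ref{sec:lower} is modelled on the perfectly matchable part of this larger graph, which holds a fraction $c/\lambda$ of its vertices. For $b=2$ the corresponding part receives forced edges from outside, so its vertices no longer all need two edges. For this reason we construct the tuned graph directly, and prove the upper bound separately.
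\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

The first three subsections determine the growth of the weighted count
\[
Z_n(c)=\sum_m C_b(n,m)\,p^m,\qquad p=\frac cn .
\]
The fourth passes to a fixed number of edges, and the last one assembles the proof.

\subsection{Calibration of the parameters}

For $x=(a,\beta,s)\in[0,\infty)^3$ we use the abbreviations
\[
u=a+s,\qquad \bar u=\beta+s,\qquad w=a+\beta+s,\qquad Q(x)=w^2-2a\beta .
\]
Note that $\frac12\nabla Q=(u,\bar u,w)$. For $j\in\{1,2\}$ let $P_j(y)=y^{j-1}$ and
\[
\Psi_j(a,s)=\sum_{i\le j\le i+k}\frac{a^is^k}{i!\,k!}=e^s\sum_{i\le j}\frac{a^i}{i!}-\sum_{i<j}\frac{u^i}{i!}.
\]
Direct computation gives
\begin{equation}\label{eq:Psi}
\partial_s\Psi_j-\Psi_j=P_j(u),\qquad
(\partial_s-\partial_a)\Psi_j=\frac{e^sa^j}{j!},\qquad
\Psi_j-\frac{e^sa^j}{j!}=\int_a^ue^{u-y}P_j(y)\,dy .
\end{equation}
Given $c>0$, put
\[
z(x)=e^\beta\Psi_b(a,s),\qquad \Phi(x)=\log z(x)-\frac{Q(x)}{2c}.
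\]
One elementary inequality is used in both bounds. If $a,s>0$ and $P\neq0$ is an affine function with nonnegative coefficients, then
\begin{equation}\label{eq:HH}
\frac1s\int_a^ue^{u-y}P(y)\,dy>\sqrt{e^sP(a)P(u)}.
\end{equation}
Indeed, the integrand is not constant, so its mean exceeds its geometric mean. It is log-concave, so its geometric mean is at least that of its two boundary values.

\begin{lemma}\label{lem:calib}
The set $\Gamma_b$ is a continuous curve, analytic in $s$ where $s>0$, and $c$ maps it bijectively onto $(0,\infty)$. The branch $s=0$ corresponds to $c\le1/b$. At every point of $\Gamma_b$, with $x=(a,\beta,s)$ and $\kappa=c/\Psi_b(a,s)$,
\begin{equation}\label{eq:fixed}
a=\kappa P_b(u),\qquad \beta=\kappa\,\frac{e^sa^b}{b!},\qquad s=\kappa\int_a^ue^{u-y}P_b(y)\,dy .
\end{equation}
Moreover $\nabla\Phi(x)=0$, $Q(x)=2\alpha c$, $\Phi(x)=f$ and $b\beta\le1$. Finally, $2\alpha=b+c$ if $s=0$, and $2\alpha<b+c$ if $s>0$.
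\end{lemma}

\begin{proof}
Let $s>0$. For $b=1$, equation~\eqref{eq:curve} gives $a=s/(e^s-1)$. For $b=2$ it reads
\[
(e^s-1)a^2+(e^s-1-2s)a-s^2=0 .
\]
This quadratic has one positive root, which is simple. It is positive at $a=1$ and negative at $a=s/(e^s-1)$. In both cases $a$ is therefore an analytic function of $s$, with
\[
\frac{s}{e^s-1}\le a<1<u .
\]
In particular $a\to1$ as $s\to0$, so the two branches join continuously.

Define $\kappa=a/P_b(u)$. The second equation in~\eqref{eq:fixed} is then the definition of $\beta$. The third is equivalent to~\eqref{eq:curve} if $s>0$, and is trivial if $s=0$. Adding these two and using~\eqref{eq:Psi} gives $c=\kappa\Psi_b$, as required. Now $\partial_\beta\Phi=1-\bar u/c=0$, while~\eqref{eq:Psi} and~\eqref{eq:fixed} give $(\partial_s-\partial_\beta)\Phi=(\partial_s-\partial_a)\Phi=0$. Also $Q=c^2+a(a+2s)=2\alpha c$, whence $\Phi(x)=f$.

If $s=0$, then $bc=b\beta=a^2\le1$ and $2\alpha=b+c$. If $s>0$, then $b\beta=\kappa^2e^sP_b(a)P_b(u)<1$ by~\eqref{eq:fixed} and~\eqref{eq:HH}. The claim $2\alpha<b+c$ means $a^2+2as<b\beta+bs$. For $b=1$ it holds because $\beta=a^2+as$ and $a<1$. For $b=2$ it holds because $a<1$ and
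\[
2\beta=a^2\,\frac{u^2+a}{u(a+1)}\ge a^2,
\]
the last inequality being equivalent to $(u-1)(u-a)\ge0$.

It remains to see that $c$ increases with $s>0$. By~\eqref{eq:fixed},
\[
\frac1a=I(a,s):=\int_0^1e^{sv}\Big(1-\frac{sv}{a+s}\Big)^{b-1}dv .
\]
The second factor of the integrand is nondecreasing in $a$, and nonincreasing in $s$ and in $v$. Hence $\partial_aI\ge0$, and $\partial_s\log I$ is at most the mean of $v$ under the density proportional to $e^{sv}$. This mean is
\[
1-\frac1s+\frac1{e^s-1}\le1-\frac1{s+2}\le1-\frac1{3u}.
\]
Differentiating $1/a=I(a,s)$ in $s$, we get $a'/a\ge-1+1/(3u)$. Therefore
\[
(\log\beta)'=\Big(b+1-(b-1)\frac au\Big)\frac{a'}a+1-\frac{b-1}u\ge-b,
\]
and $c'=1+\beta'\ge1-b\beta>0$. Since $c\ge s$, the map $c$ is onto.
\end{proof}

From now on we regard $\alpha=\alpha(c)$ and $f=f(c)$ as continuous functions of $c>0$. Substituting $a^2=bc$ shows that
\begin{equation}\label{eq:fone}
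f(c)=f^{(1)}(c):=\frac b2(\log c-1)+\frac c2\qquad\text{for }c\le1/b .
\end{equation}

\subsection{A multitype random graph that almost has a factor}\label{sec:lower}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $c>0$ and $\eta>0$. For all large $n$,
\[
\sum_{|m-\alpha(c)n|\le\eta n}C_b(n,m)\,p^m\ge e^{n(f(c)-\eta)} .
\]
\end{proposition}

\begin{proof}
Let $x=(a,\beta,s)$ be the calibrated point, and fix a small $\delta>0$. The proof has five steps.

\emph{Step 1. The random graph.} We use three labels $\one,\zero,*$, with weights $x_\one=a$, $x_\zero=\beta$, $x_*=s$. A label on a half-edge says that the other endpoint forces the edge, forbids it, or leaves it free. The \emph{output} of a family of labels is
\begin{itemize}
\item $\one$ if fewer than $b$ of them differ from $\zero$;
\item $\zero$ if at least $b$ of them equal $\one$;
\item $*$ otherwise.
\end{itemize}
A family with $i$ labels $\one$, $k$ labels $*$ and $l$ labels $\zero$ has weight $a^is^k\beta^l/(i!\,k!\,l!)$. It is \emph{valid} if $i\le b\le i+k$. The valid families have total weight $z=z(x)$.

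Removing one label from a valid family leaves a family in one of the sets
\[
T_\one=\{i+k=b-1\},\qquad T_\zero=\{i=b\},\qquad T_*=\{i<b\le i+k\}.
\]
The output on $T_\tau$ is $\tau$. Adding a label $\sigma$ to a family in $T_\tau$ gives a valid family if and only if $\{\sigma,\tau\}\ne\{\zero,\one\}$. By~\eqref{eq:Psi} and~\eqref{eq:fixed}, the total weight of $T_\tau$ is $zx_\tau/c$.

Each vertex $v\in[n]$ independently draws a valid family $(i_v,k_v,l_v)$, with probability proportional to its weight, and receives one half-edge for each label. A half-edge has \emph{class} $(\sigma,\tau)$ if its label is $\sigma$ and the other labels at its vertex have output $\tau$. The mean number of half-edges of class $(\sigma,\tau)$ at a vertex is
\[
\mu_{\sigma\tau}=\frac{x_\sigma x_\tau}{c}\quad\text{if }\{\sigma,\tau\}\neq\{\zero,\one\},
\]
and is zero otherwise. Thus $\mu$ is symmetric, and its entries add up to $Q(x)/c=2\alpha$.

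For each $\{\sigma,\tau\}$, choose a uniform maximum pairing between the classes $(\sigma,\tau)$ and $(\tau,\sigma)$, or within the class if $\sigma=\tau$. Discard the unpaired half-edges, the loops and the repeated edges, and call the resulting simple graph $\mathcal G$. Degrees have exponential tails. By Chebyshev's and Markov's inequalities, with high probability:
\begin{enumerate}
\item[(a)] each class $(\sigma,\tau)$ has $n\mu_{\sigma\tau}+O(n^{2/3})$ elements, and $O(n^{2/3})$ half-edges are discarded.
\end{enumerate}
In particular $\mathcal G$ then has $\alpha n+O(n^{2/3})$ edges.

The usual exploration of a configuration model shows that $\mathcal G$, with its labels, converges locally in probability to a multitype Galton--Watson tree. In this tree, a half-edge with label $\sigma$ leads to a vertex whose other labels are drawn from $T_\sigma$ according to their weights. Consequently the maximum number of vertex-disjoint cycles in $\mathcal G$ is $o(n)$ in probability.

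\emph{Step 2. The graph nearly determines the labels.} For any graph, define labellings $L_0,L_1,\dots$ of its half-edges as follows. Let $L_0\equiv*$. Let $L_{r+1}(h)$ be the output of the $L_r$-labels on the other half-edges at the far end of $h$.

On the limiting tree the true labels obey the same rule. By induction, $L_r(h)$ is therefore either $*$ or the true label. A true label $\zero$ is recovered once the $b$ labels $\one$ below it are recovered. A true label $\one$ is recovered once all the labels $\zero$ below it are, and their number is Poisson with mean $\beta$. Since $b\beta\le1$, this branching process of dependencies dies out almost surely. By local convergence there is $r=r(\delta)$ such that, with high probability:
\begin{enumerate}
\item[(b)] the true labelling of $\mathcal G$ differs from $L_r$ on at most $\delta n$ half-edges.
\end{enumerate}

\emph{Step 3. The graph almost has a factor.} Select every edge that carries a label $\one$ on at least one side. Ignore for the moment the discarded half-edges, which affect $O(n^{2/3})$ vertices. A vertex with $i=b$ or $i+k=b$ meets exactly $b$ selected edges. The remaining vertices have $i<b<i+k$, and form the \emph{core}. A core vertex meets $i$ selected edges, and its $k$ labels $*$ have class $(*,*)$. No other half-edge has this class.

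If $s=0$, the core is empty. If $s>0$, the edges of class $(*,*)$ form a configuration model on the core. The limiting law of the degree $D=k$ and the residual demand $R=b-i$ is
\begin{equation}\label{eq:corelaw}
\Prob(D=k,\ R=b-i)\ \propto\ \frac{a^is^k}{i!\,k!},\qquad 0\le i<b<i+k .
\end{equation}
By Lemma~\ref{lem:core} in the appendix, some subgraph of the core exceeds no residual demand and meets all but $o(n)$ of the total demand. Together with the selected edges, it forms a subgraph of $\mathcal G$ with maximum degree at most $b$ and $bn/2-o(n)$ edges. If $b=2$, we delete one edge from each of its $o(n)$ cycles. Put $q=\lceil\delta n\rceil$. After further deletions, with high probability:
\begin{enumerate}
\item[(c)] $\mathcal G$ has a matching with $n/2-q$ edges ($b=1$), or a spanning union of $q$ disjoint paths ($b=2$).
\end{enumerate}

\emph{Step 4. Change of measure.} Fix a graph $G$, a labelling of its half-edges, and a list of the discarded half-edges and edges with their vertices and labels, all consistent with (a). These data determine every family $(i_v,k_v,l_v)$. The probability of drawing these families is
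\[
z^{-n}\,e^{o(n)}\prod_\sigma x_\sigma^{\,n\sum_\tau\mu_{\sigma\tau}}\prod_v\frac1{i_v!\,k_v!\,l_v!},
\]
where labels and classes of weight zero are omitted. At most $\prod_vi_v!\,k_v!\,l_v!$ pairings produce the given data. By Stirling's formula, the total number of pairings is
\[
e^{o(n)}\prod_{\sigma,\tau}\Big(\frac{n\mu_{\sigma\tau}}{e}\Big)^{n\mu_{\sigma\tau}/2}
=e^{o(n)}\Big(\frac n{ec}\Big)^{\alpha n}\prod_\sigma x_\sigma^{\,n\sum_\tau\mu_{\sigma\tau}} .
\]
Since $\log z-\alpha=f$, the data have probability at most $p^{|E(G)|}e^{-nf+o(n)}$.

For a given $G$ there are $e^{o(n)}$ possible lists, and $e^{O(\delta\log(1/\delta))n}$ labellings that satisfy (b). Let $\mathcal F$ be the set of graphs produced by outcomes satisfying (a), (b) and (c). These outcomes have probability $1-o(1)$, so
\begin{equation}\label{eq:F}
\sum_{G\in\mathcal F}p^{|E(G)|}\ge e^{nf-O(\delta\log(1/\delta))n}.
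\end{equation}

\emph{Step 5. Completion.} By (c), for each $G\in\mathcal F$ there are at least $(q-1)!/2$ sets $J$ of $q$ pairs of vertices such that $G'=G\cup J$ lies in $\mathcal C_b(n)$. To obtain them, pair up the $2q$ unmatched vertices, or orient the $q$ paths and join them in a cyclic order. We have $p^{|E(G')|}\ge p^{|E(G)|+q}$. Each $G'$ arises from at most $2^q\binom{|E(G')|}{q}$ pairs $(G,J)$, since $J$ and $J\cap G$ determine $G$. Both $(q-1)!\,p^q$ and the inverse of this multiplicity are at least $e^{-O(\delta\log(1/\delta))n}$. Hence~\eqref{eq:F} also holds for the set of graphs $G'$, with a different implied constant. These graphs have between $\alpha n-o(n)$ and $(\alpha+\delta)n+o(n)$ edges, and it suffices to take $\delta$ small.
\end{proof}

\subsection{Leaf removal and the upper bound}

\begin{proposition}[Upper bound]\label{prop:upper}
For every $c>0$, $\ \limsup_n\frac1n\log Z_n(c)\le f(c)$.
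\end{proposition}

Counting each graph once for each of its perfect matchings or Hamilton cycles gives $Z_n(c)\le e^{nf^{(1)}(c)+o(n)}$. By~\eqref{eq:fone}, this settles the case $c\le1/b$. In the rest of this subsection we fix $c>1/b$, together with constants $K\ge1$, $\eps\in(0,1)$ and $T\in(0,1)$. Implied constants may depend on these four numbers.

\paragraph{The recursion.}
A \emph{configuration} with $m$ edges on a set $V$ is a map $\omega\colon[2m]\to V$. It is viewed as the multigraph with edges $\{\omega(2i-1),\omega(2i)\}$, and has weight $p^m/(2^mm!)$. The configurations representing a given simple graph thus have total weight $p^m$. Suppose that each vertex has a nonnegative integer \emph{demand}. The configuration is \emph{solvable} if it has a subgraph whose degrees equal the demands, with loops counted twice.

A \emph{state} $\xi=(n_1,n_2,\ell_1,\ell_0)$ describes a labelled vertex set made of:
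\begin{itemize}
\item $n_j$ \emph{active} vertices of demand $j$, required to have degree greater than $j$, for $j=1,2$;
\item $\ell_j$ \emph{tokens} of demand $j$, required to have degree exactly one, for $j=0,1$.
\end{itemize}
Let $W(\xi)$ be the total weight of the solvable configurations that meet these requirements and have at most $Kn$ edges. We consider only states with $n_1+n_2\le n$. A state is \emph{admissible} if also $\ell_0+\ell_1\le2Kn$; otherwise $W(\xi)=0$.

A vertex of degree $d$ and demand $d$ can be split into $d$ tokens of demand one, in $d!$ ways, without affecting solvability. Likewise, a vertex of degree $d$ and demand zero can be split into $d$ tokens of demand zero. Now fix a token, and remove it together with its edge. Its half-edge has $2m$ possible positions, so this extracts a factor $p$ from the weight. Summing over the other endpoint gives, if $\ell_1\ge1$,
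\begin{equation}\label{eq:rec1}
\begin{aligned}
W(\xi)\le p\Big[&n_2W(n_1+1,n_2-1,\ell_1-1,\ell_0)+n_1\sum_{d\ge1}\frac{W(n_1-1,n_2,\ell_1-1,\ell_0+d)}{d!}\\
&+(\ell_1-1)W(n_1,n_2,\ell_1-2,\ell_0)\Big],
\end{aligned}
\end{equation}
and, if $\ell_0\ge1$,
\begin{equation}\label{eq:rec0}
\begin{aligned}
W(\xi)\le p\Big[&(n_1+n_2)W(n_1,n_2,\ell_1,\ell_0-1)+n_1W(n_1-1,n_2,\ell_1+1,\ell_0-1)\\
&+\frac{n_2}2W(n_1,n_2-1,\ell_1+2,\ell_0-1)+(\ell_0-1)W(n_1,n_2,\ell_1,\ell_0-2)\Big].
\end{aligned}
\end{equation}
Tokens with different demands cannot be adjacent in a solvable configuration, which is why no such term appears.

\paragraph{The comparison function.}
Here $x=(a,\beta,s)$ is again a free variable. For $j=1,2$ let
\[
\psi_j(x)=e^\beta\Psi_j(a,s)-\frac{u^j}{j!}=\sum_{\substack{i\le j\le i+k\\ i+k+l>j}}\frac{a^is^k\beta^l}{i!\,k!\,l!},
\qquad\text{and put}\qquad
\Pi_\xi=\psi_1^{n_1}\psi_2^{n_2}u^{\ell_1}\bar u^{\ell_0}.
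\]
We have
\[
\partial_a\psi_2=\psi_1,\qquad \partial_a\psi_1=\sum_{d\ge1}\frac{\bar u^d}{d!},\qquad \partial_\beta\psi_j=\psi_j+\frac{u^j}{j!}.
\]
Consequently, if each $W(\xi')$ is replaced by $\Pi_{\xi'}$, the right-hand sides of~\eqref{eq:rec1} and~\eqref{eq:rec0} become, respectively,
\begin{equation}\label{eq:replace}
p\,\partial_a\Big(\frac{\Pi_\xi}u\Big)\le\frac{p\,\partial_a\Pi_\xi}{u},
\qquad\qquad
p\,\partial_\beta\Big(\frac{\Pi_\xi}{\bar u}\Big)\le\frac{p\,\partial_\beta\Pi_\xi}{\bar u}.
\end{equation}
For $t\in[0,T]$ consider the convex cone $\mathcal K_t=\{x\in[0,\infty)^3\setminus\{0\}: a+\beta=tw\}$. Define
\[
\Phi_\xi(x)=\log\Pi_\xi(x)+\eps n\log w-\frac{nQ(x)}{2c},\qquad
\Lambda_\xi(t)=\max_{\mathcal K_t}\Phi_\xi,\qquad
F(\xi)=\min_{0\le t\le T}\Lambda_\xi(t).
\]

\begin{lemma}\label{lem:concave}
There are constants $0<w_-<w_+$ such that, for every admissible $\xi$ and every $t\in[0,T]$, the function $\Phi_\xi$ has a unique maximizer $x$ on $\mathcal K_t$. It lies in the compact convex set
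\[
X=\{x\in[0,\infty)^3: s\ge(1-T)w,\ w_-\le w\le w_+\},
\]
and
\begin{equation}\label{eq:strong}
\Phi_\xi(y)\le\Phi_\xi(x)-\frac n{4c}|y-x|^2\qquad\text{for all }y\in\mathcal K_t .
\end{equation}
Also, $\log z$ is concave on $\{s>0\}$.
\end{lemma}

\begin{proof}
Let $U_1<U_2<\cdots$ be a Poisson process of rate one on $[0,\infty)$. Counting its points in $[0,a]$, $(a,u]$ and $(u,w]$ gives
\[
\psi_j=e^w\,\Prob(U_j\le u,\ a<U_{j+1}\le w),\qquad z=e^w\,\Prob(U_b\le u,\ a<U_{b+1}).
\]
The pair $(U_j,U_{j+1})$ has the log-concave density $P_j(y)e^{-y'}$ on $\{0<y<y'\}$. The events above are given by inequalities that are jointly linear in $(y,y',x)$. Marginals of log-concave functions are log-concave~\cite{Pr}, so $\log\psi_j$ and $\log z$ are concave. Hence $\log\Pi_\xi+\eps n\log w$ is concave.

On the plane $a+\beta=tw$ we have
\begin{equation}\label{eq:Qpos}
Q(x)=\Big(1-\frac{t^2}2\Big)w^2+\frac{(a-\beta)^2}2\ge\frac{|x|^2}2 .
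\end{equation}
This gives uniqueness and~\eqref{eq:strong}, once a maximizer exists.

Since $\psi_j\le e^w$, $u\le w$, $\bar u\le w$ and $Q\ge w^2/2$,
\[
\frac1n\Phi_\xi\le w+2K\max(\log w,0)+\eps\log w-\frac{w^2}{4c}.
\]
The right-hand side tends to $-\infty$ as $w\to0$ and as $w\to\infty$. On the other hand, at a point of $\mathcal K_t$ with $w=1$ we have $s\ge1-T$. There $\psi_j\ge(1-T)^3/6$ and $u,\bar u\ge1-T$, so $\frac1n\Phi_\xi$ is bounded below by a constant. This yields $w_\pm$ and the existence of a maximizer.
\end{proof}

On $X$ the functions $\psi_1,\psi_2,u,\bar u$ are smooth and bounded away from zero. In particular $\Lambda_\xi$ is continuous, and its minimum is attained.

\begin{lemma}\label{lem:saddle}
Let $\xi$ be admissible, suppose that $\Lambda_\xi$ attains its minimum at some $t>0$, and let $x$ be the maximizer on $\mathcal K_t$. Then
\begin{equation}\label{eq:signs}
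\partial_a\Phi_\xi(x)\le0,\qquad\partial_\beta\Phi_\xi(x)\le0,\qquad\partial_s\Phi_\xi(x)\ge0,
\end{equation}
and $\xi$ contains at least one token.
\end{lemma}

\begin{proof}
Write $D_a,D_\beta,D_s$ for the three derivatives, and let $D=\max(D_a,D_\beta)$. Moving mass between $a$ and $\beta$ keeps us in $\mathcal K_t$. Maximality therefore gives $aD_a+\beta D_\beta=(a+\beta)D$. Rescaling $x$ also keeps us in $\mathcal K_t$, so $x\cdot\nabla\Phi_\xi(x)=0$. Together these give
\begin{equation}\label{eq:Euler}
tD+(1-t)D_s=0 .
\end{equation}
For $0<t'<t$, let $x'=(a',\beta',s')$ be the maximizer on $\mathcal K_{t'}$, and let $w'$ be the sum of its coordinates. By compactness and uniqueness, $x'\to x$ as $t'\to t$. The point
\[
y=\Big(\frac{t}{t'}a',\ \frac t{t'}\beta',\ (1-t)w'\Big)
\]
lies in $\mathcal K_t$, so $\Phi_\xi(y)\le\Lambda_\xi(t)\le\Lambda_\xi(t')=\Phi_\xi(x')$. Since
\[
\Phi_\xi(y)-\Phi_\xi(x')=(t-t')\,w\,(D-D_s)+o(t-t'),
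\]
we obtain $D\le D_s$. With~\eqref{eq:Euler}, this proves~\eqref{eq:signs}.

Suppose now that $\ell_0=\ell_1=0$. Put $\kappa_j=pn_j/\psi_j(x)$ and $P(y)=\kappa_1+\kappa_2y$. By~\eqref{eq:Psi},
\begin{gather*}
(\partial_s-\partial_\beta)\psi_j=(e^\beta-1)P_j(u),\qquad
(\partial_s-\partial_a)\psi_j=e^{\beta+s}\frac{a^j}{j!},\\
(\partial_a+\partial_\beta-\partial_s)\psi_j=e^\beta\int_a^ue^{u-y}P_j(y)\,dy .
\end{gather*}
By~\eqref{eq:signs} we have $D_s\ge D_\beta$, $D_s\ge D_a$ and $D_a+D_\beta\le D_s$. These three inequalities imply, in the same order,
\[
a\le(e^\beta-1)P(u),\qquad \beta\le e^{\beta+s}aP(a),\qquad e^\beta\int_a^ue^{u-y}P(y)\,dy\le s .
\]
As $a+\beta>0$, the first two force $a>0$, $\beta>0$ and $P\ne0$. Multiplying them gives
\[
e^{2\beta}e^sP(a)P(u)\ge\frac{\beta}{1-e^{-\beta}}>1 .
\]
The third inequality and~\eqref{eq:HH} give $e^{2\beta}e^sP(a)P(u)<1$, a contradiction.
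\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
For all large $n$ and every admissible $\xi$,
\[
W(\xi)\le2(Kn+1)\exp\Big\{F(\xi)+\frac{\eps n}2\log\frac e{c\eps}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ maximize $W(\xi)e^{-F(\xi)}$ over the finite set of admissible states, and call the maximum $\rho$. We may assume $\rho>0$. Let $t$ minimize $\Lambda_\xi$, and let $x$ be the maximizer on $\mathcal K_t$.

We first show that $t=0$ when $n$ is large. Otherwise $\xi$ contains a token by Lemma~\ref{lem:saddle}, so one of~\eqref{eq:rec1} and~\eqref{eq:rec0} applies. Let $\xi'$ be an admissible state on its right-hand side. Let $d$ be the summation index if $\xi'$ comes from the sum in~\eqref{eq:rec1}, and $d=0$ otherwise. The function $\Phi_{\xi'}-\Phi_\xi=\log(\Pi_{\xi'}/\Pi_\xi)$ has Lipschitz constant $O(1+d)$ on $X$, and the maximizer of $\Phi_{\xi'}$ on $\mathcal K_t$ lies in $X$. By~\eqref{eq:strong},
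\[
F(\xi')\le\Lambda_{\xi'}(t)\le F(\xi)+\log\frac{\Pi_{\xi'}(x)}{\Pi_\xi(x)}+O\Big(\frac{(1+d)^2}n\Big).
\]
Insert $W(\xi')\le\rho e^{F(\xi')}$ into the recursion. The coefficients $pn_j$ and $p\ell_j$ are bounded. Admissibility gives $d\le2Kn$, so $(1+d)^2/n=O(1+d)$. Because of the factor $1/d!$, the error terms then contribute $O(1/n)$ in total. In the case of~\eqref{eq:rec1}, we obtain from~\eqref{eq:replace} that
\[
W(\xi)\le\rho e^{F(\xi)}\Big(\frac{p\,\partial_a\log\Pi_\xi(x)}{u}+O(1/n)\Big).
\]
The inequality $\partial_a\Phi_\xi(x)\le0$ says that $p\,\partial_a\log\Pi_\xi(x)\le u-\eps c/w$. The bracket is thus at most $1-\eps c/w_+^2+O(1/n)$, which is less than one for large $n$. This contradicts $W(\xi)=\rho e^{F(\xi)}$. The case of~\eqref{eq:rec0} is the same, with $\partial_\beta$ and $\bar u$ in place of $\partial_a$ and $u$.

Hence $t=0$, and $F(\xi)=\max_{y>0}\Phi_\xi(0,0,y)$. We now drop the solvability condition. The configurations with $m$ edges that meet the degree requirements have total weight
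\[
p^m(2m-1)!!\,[y^{2m}]\,\Pi_\xi(0,0,y)\le2\Big(\frac{2mp}{ey^2}\Big)^m\Pi_\xi(0,0,y)
\]
for every $y>0$. Choose $y^2=c(2m/n+\eps)$. The bound is then at most
\[
2e^{-m}\Pi_\xi(0,0,y)=2\exp\Big\{\Phi_\xi(0,0,y)-\eps n\log y+\frac{\eps n}2\Big\}
\le2\exp\Big\{F(\xi)+\frac{\eps n}2\log\frac e{c\eps}\Big\}.
\]
Summing over $m\le Kn$ gives the required bound on $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $x^*$ be the calibrated point for $c>1/b$. Its last coordinate is positive, so $x^*\in\mathcal K_T$ for some $T\in(0,1)$, and we use this value of $T$. Take $K\ge e^2c+|f(c)|+1$. The terms of $Z_n(c)$ with $m>Kn$ add up to at most
\[
\sum_{m>Kn}\Big(\frac{ecn}{2m}\Big)^m\le2e^{-Kn},
\]
which is negligible.

A graph in $\mathcal C_b(n)$ is solvable when all demands equal $b$. Split its vertices of degree exactly $b$ into tokens. The remaining terms of $Z_n(c)$ then add up to at most
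\[
\sum_{k=0}^n\binom nk\,b!^{-k}\,W(\xi_k),
\]
where $\xi_k$ has $n-k$ active vertices of demand $b$ and $bk$ tokens of demand one. By the binomial theorem,
\[
\binom nk b!^{-k}\,\Pi_{\xi_k}\le\Big(\psi_b+\frac{u^b}{b!}\Big)^n=z^n .
\]
Lemma~\ref{lem:max} and the inequality $F\le\Lambda(T)$ show that the sum has exponential rate at most
\[
\max_{\mathcal K_T}\big(\Phi+\eps\log w\big)+\frac\eps2\log\frac e{c\eps}.
\]
Recall that $\nabla\Phi(x^*)=0$ and $\Phi(x^*)=f(c)$. The concavity of $\log z$ and~\eqref{eq:Qpos} give $\Phi(y)\le f(c)-|y-x^*|^2/(4c)$ on $\mathcal K_T$. The displayed quantity therefore tends to $f(c)$ as $\eps\to0$.
\end{proof}

\subsection{From the weighted count to a fixed number of edges}

The next argument adapts the continuity step of~\cite{AV}.

\begin{proposition}\label{prop:exact}
The function $\alpha(c)$ is a strictly increasing bijection from $(0,\infty)$ to $(b/2,\infty)$, and $cf'(c)=\alpha(c)$. If $m/n\to\alpha(c)$, then
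\[
C_b(n,m)\,(c/n)^m=e^{nf(c)+o(n)} .
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:lower} at $c$ and Proposition~\ref{prop:upper} at $c'$. This gives
\[
f(c')\ge f(c)+\alpha(c)\log(c'/c)\qquad\text{for all }c,c'>0 .
\]
Exchanging $c$ and $c'$ shows that $\alpha$ is nondecreasing. As $\alpha$ is continuous, it also shows that $cf'(c)=\alpha(c)$. On the branch $s=0$ we have $\alpha=(b+c)/2$. On the other branch $\alpha$ is analytic in $s$ and unbounded, so it is not constant on any interval. This proves the first sentence.

The upper bound on $C_b(n,m)$ is immediate from Proposition~\ref{prop:upper}. For the lower bound, note that adding an edge to a graph of $\mathcal C_b(n)$ gives another such graph. Counting graphs with a marked edge,
\begin{equation}\label{eq:mono}
(k+1)\,C_b(n,k+1)\ge(N-k)\,C_b(n,k).
\end{equation}
Write $\alpha=\alpha(c)$, take $c'<c$, and put $\alpha'=\alpha(c')$. Let $0<\eta<(\alpha-\alpha')/2$. For large $n$, Proposition~\ref{prop:lower} gives $m'<m$ such that $|m'-\alpha'n|\le\eta n$ and
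\[
C_b(n,m')(c'/n)^{m'}\ge e^{n(f(c')-2\eta)} .
\]
By~\eqref{eq:mono}, $C_b(n,m)\ge C_b(n,m')\big((N-m)/m\big)^{m-m'}$, and $(N-m)/m\sim n/(2\alpha)$. Hence
\[
\liminf_{n\to\infty}\frac1n\log\frac{C_b(n,m)}{n^m}\ge f(c')-\alpha'\log c'-(\alpha-\alpha')\log(2\alpha)-O(\eta).
\]
Let $\eta\to0$ and then $c'\to c$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The uniqueness statements are contained in Lemma~\ref{lem:calib} and Proposition~\ref{prop:exact}. Part (i) follows from Proposition~\ref{prop:exact} and the estimate $\binom Nm=(en/2\alpha)^me^{o(n)}$.

The probability in (ii) equals $(1-p)^NZ_n\big(c/(1-p)\big)$. The function $Z_n$ is increasing, $f$ is continuous, and $\frac1n\log Z_n\to f$ pointwise by Propositions~\ref{prop:lower} and~\ref{prop:upper}. Since $(1-p)^N=e^{-cn/2+O(1)}$, part (ii) follows.

For (iii), let $S(n,m)$ count the pairs formed by a graph with $m$ edges and one of its perfect matchings ($b=1$) or Hamilton cycles ($b=2$). It equals $\binom{N-bn/2}{m-bn/2}$ times $(n-1)!!$ or $(n-1)!/2$, respectively. With $c_1=2\alpha-b$, Stirling's formula gives
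\[
S(n,m)(c_1/n)^m=e^{nf^{(1)}(c_1)+o(n)} .
\]
The mean in question is $S(n,m)/C_b(n,m)$. If $c_1\le1/b$, then $\alpha(c_1)=\alpha$, and the mean is $e^{o(n)}$ by~\eqref{eq:fone} and Proposition~\ref{prop:exact}. If $c_1>1/b$, we use that for $c>1/b$, by Lemma~\ref{lem:calib},
\[
c\,(f-f^{(1)})'(c)=\alpha(c)-\frac{b+c}2<0 .
\]
Thus $f(c_1)<f^{(1)}(c_1)$. Since $C_b(n,m)(c_1/n)^m\le Z_n(c_1)$, the mean is exponentially large. It is at most $2^m$, which completes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Almost perfect factors in the core}

Let $(D,R)$ be a pair of positive integer random variables with finite means. Consider the Galton--Watson tree in which the degree and the capacity of the root have the law of $(D,R)$, and those of every other vertex have this law biased by $D$. Put
\[
g(y)=\frac{\E\big[D\,\mathbf 1\{\Bin(D-1,y)<R\}\big]}{\E D},\qquad
\Theta(x,y)=\E\min\{R,\Bin(D,x)\}+\E\big[R\,\mathbf 1\{\Bin(D,y)>R\}\big].
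\]
We use the following theorem of Lelarge~\cite{Le}. It is also the case of unit edge capacities in~\cite{LLM}, and it extends results of~\cite{BLS,Sa}.

\begin{theorem}[\cite{Le,LLM}]\label{thm:LLM}
Consider bipartite graphs with $\nu\to\infty$ vertices on each side and a capacity at each vertex. Assume that degrees and capacities are uniformly integrable, and that the graphs converge locally to the above tree when rooted on either side. Let $M_\nu$ be the largest number of edges in a subgraph whose degrees do not exceed the capacities. Then
\[
\frac{M_\nu}\nu\longrightarrow\min\big\{\Theta(x,y): x,y\in[0,1],\ x=g(y),\ y=g(x)\big\}.
\]
\end{theorem}

\begin{lemma}\label{lem:core}
Let $a,s>0$, and let $(D,R)$ have the law~\eqref{eq:corelaw}. Consider graphs on $\nu\to\infty$ vertices, with uniformly integrable degrees and capacities $R_v\le b$, that converge locally to the corresponding tree. Then they have subgraphs with degrees at most $R_v$ and with $\frac12\sum_vR_v-o(\nu)$ edges.
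\end{lemma}

For random graphs that converge locally in probability, the conclusion holds in probability, as one sees by passing to almost surely convergent subsequences.

\begin{proof}
We first show that the minimum in Theorem~\ref{thm:LLM} equals $\E R$. For the law~\eqref{eq:corelaw},
\[
g(y)\ \propto\ e^{s(1-y)}\sum_{i<b}\frac{(a+sy)^i}{i!}-\sum_{i<b}\frac{(a+s)^i}{i!},
\qquad -g'(y)\ \propto\ e^{-sy}(a+sy)^{b-1}.
\]
Thus $g$ decreases from $1$ to $0$, and it has a unique fixed point $y_0\in(0,1)$. With $\chi=\log|g'|$, the Schwarzian derivative $\mathcal Sg=\chi''-\frac12(\chi')^2$ is negative. The increasing map $h=g\circ g$ then has $\mathcal Sh=(\mathcal Sg\circ g)(g')^2+\mathcal Sg<0$. As in~\cite{Si}, it follows that $(h')^{-1/2}$ is strictly convex, since its second derivative is $-\frac12(h')^{-1/2}\mathcal Sh$.

The function $h(y)-y$ vanishes at $0$, $y_0$ and $1$. By Rolle's theorem, $h'=1$ at a point of $(0,y_0)$ and at a point of $(y_0,1)$. By convexity, $h'>1$ between these points and $h'<1$ outside them. Hence $h(y)<y$ on $(0,y_0)$ and $h(y)>y$ on $(y_0,1)$.

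Differentiating the binomial probabilities gives $\partial_x\Theta=g(x)\,\E D$ and $\partial_y\Theta=-y\,g'(y)\,\E D$. Therefore
\[
\frac{d}{dy}\Theta(g(y),y)=g'(y)\,\big(h(y)-y\big)\,\E D .
\]
So $\Theta(g(y),y)$ first increases and then decreases. Since $D>R$, it equals $\E R$ at both endpoints, and these are solutions of the fixed point equations. The minimum is thus $\E R$.

Apply Theorem~\ref{thm:LLM} to the bipartite double cover of the graph, and average over the two copies of each edge. We obtain edge weights in $\{0,\frac12,1\}$ that respect the capacities and have total $\frac12\sum_vR_v-o(\nu)$.

It remains to round these weights. Take a component of the graph formed by the edges of weight $\frac12$. If it has vertices of odd degree, join them to an auxiliary vertex. Follow an Euler tour, starting from the auxiliary vertex if there is one, and colour the edges alternately. Keep the colour that contains more of the original edges. A vertex of degree $d$ in the component keeps at most $\lceil d/2\rceil$ edges, and this respects its integer capacity. The only possible exception is the starting vertex of a component with no odd vertex, and there we delete one more edge. Such components contain vertex-disjoint cycles, so by local convergence to a tree there are $o(\nu)$ of them. Adding the edges of weight $1$ gives the required subgraph.
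\end{proof}

\end{document}
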